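\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\Sp{\mathbb S^2}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\<{\langle}
\def\>{\rangle}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Endpoint estimates of wave operators at critical decay]{Endpoint estimates of wave operators for fourth-order Schr\"odinger operators in dimension three: critical decay and all zero energy singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

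\begin{document}

\begin{abstract}
We study the wave operators $W_\pm$ of $H=\Delta^2+V$ on $\R^3$, assuming that $H$ has no positive eigenvalue. When zero is a regular point, we prove that $W_\pm$ and $W_\pm^*$ are of weak type $(1,1)$ and are unbounded on $L^1$ and $L^\infty$, under the scaling-critical condition $\<x\>V\in L^1$. Mizutani, Wan and Yao obtained the first conclusion for $|V|\lesssim\<x\>^{-\mu}$ with $\mu>11$, and the second for compactly supported $V$. Our condition covers every $\mu>4$, and we show that the exponent $4$ cannot be lowered. With one extra logarithm in the weight, we allow an arbitrary resonance or eigenvalue at zero. Then $W_\pm$ are always of weak type $(1,1)$, and we find necessary and sufficient conditions for the weak $(1,1)$ estimate of $W_\pm^*$ and for the boundedness of $W_\pm$ on $L^1$ and on $L^\infty$.
\end{abstract}

\maketitle
\tableofcontents

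\section{Introduction}

\subsection{The main results}
Consider $H=\Delta^2+V$ on $\R^3$ with a real potential satisfying
\begin{equation}\label{V1}
\int_{\R^3}\<x\>|V(x)|\,dx<\infty,\qquad \<x\>=(1+|x|^2)^{1/2}.
\end{equation}
This condition is critical, since $\int|x||V|dx$ is invariant under the scaling $V\mapsto t^4V(t\,\cdot)$. It holds if $|V(x)|\lesssim\<x\>^{-\mu}$ with $\mu>4$. The operator $H$ is defined as a form sum on $H^2(\R^3)\subset L^\infty$. Since $|V|^{1/2}(\Delta^2+1)^{-1}$ is Hilbert--Schmidt, the resolvents of $H$ and $\Delta^2$ differ by a trace class operator. By the Kuroda--Birman theorem \cite{RS}, the wave operators
$$
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-it\Delta^2}
$$
exist and $W_\pm W_\pm^*=P_{\rm ac}(H)$. Their $L^p$-bounds transfer estimates from $\Delta^2$ to $H$ through the identity $f(H)P_{\rm ac}(H)=W_\pm f(\Delta^2)W_\pm^*$.

These bounds depend on the distributional solutions at zero energy. Put
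$$
\cN=\{\psi\in L^\infty(\R^3):\Delta^2\psi+V\psi=0\},\qquad
\cN_0=\{\psi\in\cN:\psi(x)\to0\text{ as }|x|\to\infty\}.
$$
We call zero a \emph{regular point} of $H$ if $\cN=\{0\}$. This is implied by the definition in \cite{MWY1}, which excludes nonzero solutions in the larger space $\bigcap_{s>3/2}\<x\>^sL^2$.

Suppose that zero is regular and that there is no positive eigenvalue. Goldberg and Green \cite{GG} proved that $W_\pm\in\B(L^p)$ for $1<p<\infty$ if $\mu>9$. Mizutani, Wan and Yao \cite{MWY1} proved weak $(1,1)$ estimates for $W_\pm$ and $W_\pm^*$ if $\mu>11$, and unboundedness on $L^1$ and $L^\infty$ if $V$ has compact support. Our first theorem gives all of these conclusions under \eqref{V1}.

\begin{theorem}\label{thm1}
Assume \eqref{V1}, that $H$ has no positive eigenvalue, and that zero is a regular point. Then $W_\pm$ and $W_\pm^*$ belong to $\B(L^1,L^{1,\infty})$ and to $\B(L^p)$ for all $1<p<\infty$. None of them is bounded on $L^1$ or on $L^\infty$.
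\end{theorem}

The second theorem decides the endpoint questions for every kind of singularity at zero. It involves a decay condition and a condition of agreement with the free operator:
\begin{itemize}
\item[(D)] every $\psi\in\cN_0$ is $O(|x|^{-3})$ at infinity;
\item[(F)] $\cN=\C\psi_*\oplus(\cN\cap L^2)$ for some $\psi_*$ with $\psi_*(x)\to1$ as $|x|\to\infty$.
\end{itemize}

\begin{theorem}\label{thm2}
Assume that $H$ has no positive eigenvalue and that
\begin{equation}\label{V2}
\int_{\R^3}\<x\>\log(2+|x|)|V(x)|\,dx<\infty,
\end{equation}
as is the case when $\mu>4$. Then:
\begin{itemize}
\item[(i)] $W_\pm\in\B(L^1,L^{1,\infty})$;
\item[(ii)] $W_\pm^*\in\B(L^1,L^{1,\infty})$ if and only if {\rm(D)} holds;
\item[(iii)] $W_\pm\in\B(L^1)$ if and only if {\rm(F)} holds;
\item[(iv)] $W_\pm\in\B(L^\infty)$ if and only if {\rm(F)} holds and $\cN_0\subset L^1$.
\end{itemize}
In particular $W_\pm\in\B(L^p)$ for $1<p\le2$, and for $1<p<\infty$ under {\rm(D)}.
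\end{theorem}

There are nonzero $V\in C_0^\infty$ to which the positive statements in (iii) and (iv) apply; see Remark \ref{example}. The third theorem shows that the power of the weight in \eqref{V1} and \eqref{V2} is optimal.

\begin{theorem}\label{thm3}
Let $V=\<x\>^{-\mu}$ with $3<\mu<4$. Then $H$ has no positive eigenvalue, and zero is regular, also in the sense of \cite{MWY1}. However, $W_\pm\notin\B(L^p)$ for every $p\in[1,\infty]\setminus\{2\}$, and neither $W_\pm$ nor $W_\pm^*$ is of weak type $(1,1)$.
\end{theorem}

\begin{remark}
Thus the positive conclusions above fail if $\<x\>$ is replaced by $\<x\>^\gamma$ with any $\gamma<1$. We do not treat the pointwise borderline $\mu=4$, and we do not know whether the logarithm in \eqref{V2} is needed.
\end{remark}

\subsection{Further backgrounds}
For $-\Delta+V$, the $L^p$ theory of wave operators goes back to Yajima \cite{Ya1}. Scaling-critical classes of potentials were reached by D'Ancona and Fanelli \cite{DF} on the line and by Beceanu \cite{Be} in $\R^3$. Results on $L^1$ and $L^\infty$ with threshold singularities are due to Weder \cite{We} and Huang and Yao \cite{HY} on the line, to Yajima \cite{Ya2} in $\R^3$, and to Cheng, Miao and Yao \cite{CMY1,CMY2} in dimensions $n\ge2$. The paper \cite{CMY1} proposes the principle that endpoint boundedness is favored when the perturbed and free operators have the same threshold type. Parts (iii) and (iv) of Theorem \ref{thm2} are fourth-order counterparts of its two-dimensional classification. Here the resonance must also have the free asymptotic profile: one that behaves like $1+x_1/|x|$ destroys both bounds.

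For $\Delta^2+V$ on $\R^3$, zero resonances were classified into three kinds by Erdo\u gan, Green and Toprak \cite{EGT}. Mizutani, Wan and Yao \cite{MWY2} found the exponents $1<p<\infty$ for which $W_\pm\in\B(L^p)$, assuming $\mu>13$, $21$ and $25$ for the first, second and third kind respectively. Under those assumptions their negative results for $3\le p\le\infty$ already show that (D) is necessary in (ii) and (iv). They also obtain boundedness for $2<p<3$ without (D), a range which we do not consider. Cheng, Soffer, Wu and Yao \cite{CSWY1,CSWY2} extended the theory for $1<p<\infty$ to $(-\Delta)^m+V$ in dimensions $n\le4m$. To our knowledge, no estimate at $p=1$ was known for $\Delta^2+V$ on $\R^3$ with $V\not\equiv0$ and a singular threshold, even for $V\in C_0^\infty$.

\subsection{The ideas of the proof}
We decompose $I-W_-$ into pieces $Z_\ep$ of dyadic frequency $\ep$ and rescale each piece to frequency one. The dependence on the spectral parameter is measured in a weighted Wiener algebra, in which the free resolvent kernel is bounded and Lipschitz in $x$. Unlike repeated differentiation in the spectral parameter, this costs no decay of $V$. Wiener algebras were used for a similar purpose in \cite{GS,DF,Be}.

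At low energy we invert the Birman--Schwinger operator after a block rescaling, a device taken from Cheng, Huang, Huang and Zheng \cite{CHHZ}. The subspaces involved correspond to those of \cite{EGT}. Two observations let us do this at critical decay. First, each further order of vanishing moments of $V\psi$ gives $\psi\in\cN_0$ one more power of decay, which pays for the next Taylor remainder. Second, the errors coming from the infinite-dimensional block are only square summable in $\ep$, but they always occur in pairs.

As a result, $Z_\ep$ equals a scale-invariant model $\Omega_\ep$ up to an error that is summable in $\B(L^1)$. The main part of $\sum\Omega_\ep$ is a Hilbert transform in the radial variable, as in \cite{GG,MWY1}, multiplied by a polynomial $q$ in the angular variables. A finite-dimensional computation shows that $q$ vanishes exactly under (F).

For Theorem \ref{thm3}, we show that suitable translates and dilates of $W_+$ converge to an oscillating Fourier multiplier that is bounded on $L^p$ only for $p=2$.

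\subsection{Some notations}
\begin{itemize}
\item For $T\in\B(L^2)$, the statements $T\in\B(L^p)$ and $T\in\B(L^1,L^{1,\infty})$ refer to estimates on $L^p\cap L^2$ and $L^1\cap L^2$. Thus $T\in\B(L^\infty)$ if and only if $T^*\in\B(L^1)$.
\item We identify integral operators with their kernels, so that $\|F\|_{1\to1}=\sup_y\int|F|dx$ and $\|F\|_{\infty\to\infty}=\sup_x\int|F|dy$. Both norms are invariant under $F\mapsto\ep^{-3}F(x/\ep,y/\ep)$. The kernel $f(x)g(y)$ is written $f\otimes g$.
\item $(f,g)=\int fg$ is the \emph{bilinear} pairing, $D=-i\nabla$, $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\hat x=x/|x|$. The mean over $\Sp$ is denoted by $\av$.
\item We fix $0\le\chi\in C_0^\infty((\frac12,2))$ with $\sum_{\ep\in2^\Z}\chi(\lambda/\ep)=1$ for $\lambda>0$. The letter $\Lambda$ denotes a finite set of consecutive elements of $2^\Z$, and $\chi_\Lambda=\sum_{\ep\in\Lambda}\chi(\cdot/\ep)$.
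\item $v=|V|^{1/2}$, and $U=1$ where $V\ge0$, $U=-1$ where $V<0$.
\end{itemize}
Since $W_+f=\overline{W_-\bar f}$, it is enough to treat one sign. In Sections \ref{sec3}--\ref{sec5} we write $W=W_-$, assume the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm2}, and exclude the trivial case $V\equiv0$.

\section{Some integral operators related with wave operators}\label{sec2}

The convolution kernel of $(\Delta^2-\lambda^4-i0)^{-1}$ is
\begin{equation}\label{R}
R_\lambda(x)=\frac{e^{i\lambda|x|}-e^{-\lambda|x|}}{8\pi\lambda^2|x|}=\lambda^{-1}R_1(\lambda x)=\sum_{n\ge0}a_n\lambda^{n-1}|x|^n,
\end{equation}
where
$$
8\pi(a_0,a_1,a_2,a_3,a_4)=\Big(1+i,\,-1,\,\frac{1-i}6,\,0,\,\frac{1+i}{120}\Big).
$$
We set
$$
G_0(x)=-\frac{|x|}{8\pi},\qquad K_\lambda=R_\lambda-G_0,\qquad
S_\lambda(x)=\frac{\sin\lambda|x|}{\lambda|x|}=8\pi\lambda\im R_\lambda(x).
$$

\subsection{Kernels at frequency one}
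Let $\cA$ be the space of functions $m(\tau)=\int e^{i\tau t}a(t)dt$ on $[\frac12,2]$, normed by the infimum of $\int(1+|t|)|a(t)|dt$ over such representations. It is a Banach algebra, and
$$
\|m\|_\cA\lesssim\|m\|_{C^2},\qquad\|e^{i\tau r}m\|_\cA\le(1+|r|)\|m\|_\cA .
$$
The variable of $\cA$ is always $\tau$.

\begin{lemma}\label{lemA}
The $\cA$-valued functions $R_\tau(x)$ and $\partial^\alpha K_\tau(x)$, $1\le|\alpha|\le4$, are bounded and Lipschitz on $\R^3$. For $1\le|\alpha|\le5$ and $x\ne0$,
\begin{equation}\label{kappa}
\|(\partial^\alpha K_1)(\tau x)-\kappa_\alpha(x)\|_\cA\lesssim\min(|x|,1).
\end{equation}
Here $\kappa_\alpha=\partial^\alpha K_1(0)$ if $|\alpha|\le4$ and $\kappa_\alpha=a_5\partial^\alpha|x|^5$ if $|\alpha|=5$, so that $\kappa_\alpha$ is homogeneous of degree zero.
\end{lemma}

\begin{proof}
For $|x|\ge1$, the function $e^{-i\tau|x|}\partial^\alpha R_\tau(x)$ is $O(|x|^{-1})$ in $C^2([\frac12,2])$. Hence $\partial^\alpha R_\tau(x)$ is bounded in $\cA$ there, and so is $\partial^\alpha G_0$ for $\alpha\ne0$. For bounded $x$ we use the series \eqref{R}. Since $a_3=0$, the function $K_\tau(x)-a_5\tau^4|x|^5$ is even and of class $C^6$ with values in $\cA$. The assertions follow.
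\end{proof}

For a distribution $\sigma$, let $\|\sigma\|_{-k}$ be the infimum of $\sum\|\nu_\alpha\|$ over all representations $\sigma=\sum_{|\alpha|\le k}\partial^\alpha\nu_\alpha$ by finite measures. Define $\|\sigma\|_*$ in the same way, using only $1\le|\alpha|\le3$. In the latter case put $G_0*\sigma=\sum\partial^\alpha G_0*\nu_\alpha$. This is the limit of $(\zeta(\cdot/n)G_0)*\sigma$ for a cutoff $\zeta$ equal to one near $0$. So it does not depend on the representation, and it agrees with the usual convolution for densities with a first moment and for distributions supported at $0$. Define
\begin{align*}
L[\sigma,m,\sigma'](x,y)&=\frac1{2\pi^2}\int\chi(\tau)m(\tau)\,(R_\tau*\sigma)(x)\,(S_\tau*\sigma')(y)\,d\tau,\\
\ell[m,\sigma'](y)&=\frac1{2\pi^2}\int\chi(\tau)m(\tau)\,(S_\tau*\sigma')(y)\,d\tau .
\end{align*}

\begin{lemma}\label{lemL}
Write $L=L[\sigma,m,\sigma']$, $\ell=\ell[m,\sigma']$ and $C=\|m\|_\cA\|\sigma'\|_{-5}$. Then $\|\ell\|_{L^1}+\|\ell\|_{L^\infty}\lesssim C$, and
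\begin{align}
\|L\|_{1\to1}&\lesssim C\|\sigma\|_{-3},\label{L1}\\
\|L\|_{\infty\to\infty}&\lesssim C\|\sigma\|_{-1},\label{L2}\\
\|L-(G_0*\sigma)\otimes\ell\|_{\infty\to\infty}&\lesssim C\|\sigma\|_*.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
Let $\beta$ be a Schwartz function with $\widehat\beta=1$ on $|\xi|\le3$. Then $S_\tau*\sigma'=S_\tau*(\beta*\sigma')$ and $\|\beta*\sigma'\|_{L^1}\lesssim\|\sigma'\|_{-5}$. We may therefore take $\sigma'=\delta$.

First let $\sigma=\delta$ and $m=e^{i\tau t}$, and write $r=|x|$, $r'=|y|$. All $\tau$-derivatives of $e^{-i\tau r}R_\tau(x)$ are $O(\<r\>^{-1})$. Integration by parts gives
$$
|L(x,y)|\lesssim\frac1{\<r\>\<r'\>}\sum_\pm\<t+r\pm r'\>^{-3},\qquad
|\ell(y)|\lesssim\frac1{\<r'\>}\sum_\pm\<t\pm r'\>^{-3}.
$$
Since $\int_0^\infty r\<r-u\>^{-3}dr\lesssim\<u\>$, both norms of $L$ and both norms of $\ell$ are $O(1+|t|)$. By superposition they are $O(\|m\|_\cA)$ for general $m$.

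Next let $J=R_{e^{i\pi/4}}$, the exponentially decaying kernel of $(\Delta^2+1)^{-1}$. The identity $R_\tau=J+(1+\tau^4)J*R_\tau$ gives
$$
L[\sigma,m,\delta]=(J*\sigma)\otimes\ell+(J*\sigma)*_xL[\delta,(1+\tau^4)m,\delta].
$$
By \eqref{R}, we have $\partial^\alpha J\in L^1$ for $|\alpha|\le3$, $\partial^\alpha J\in L^\infty$ for $|\alpha|\le1$, and $\partial^\alpha(J-G_0)\in L^\infty$ for $1\le|\alpha|\le5$. These facts imply \eqref{L1}--\eqref{L3}.
\end{proof}

We also need a vector-valued form. The space $\cK=L^2(\R^6;\cA)$ of $\tau$-dependent Hilbert--Schmidt kernels is a Banach algebra under composition, and is stable under multiplication by $U$. Let $\Gamma=mU+\Gamma'$ with $m\in\cA$ and $\Gamma'\in\cK$. For families $\sigma(u)$, $\sigma'(u)$ indexed by $u\in\R^3$, put
$$
L[\sigma,\Gamma,\sigma'](x,y)=\frac1{2\pi^2}\int\chi(\tau)\Big((R_\tau*\sigma(\cdot))(x),\ \Gamma(\tau)(S_\tau*\sigma'(\cdot))(y)\Big)d\tau,
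$$
where the pairing is in $u$. By the Minkowski and Cauchy--Schwarz inequalities, Lemma \ref{lemL} carries over. The norm $\|m\|_\cA$ is replaced by $\|m\|_\cA+\|\Gamma'\|_\cK$, and the norms of $\sigma$ and $\sigma'$ by their $L^2(du)$ norms, for which we keep the same symbols. The term subtracted in \eqref{L3} is obtained by replacing $R_\tau$ with $G_0$.

\subsection{The model operators}
Let $q(\xi,\xi')$ be a polynomial of degree at most two in each of $\xi,\xi'\in\R^3$. Put $\Phi(x,y)=q(D_x,-D_y)R_1(x)S_1(y)$ and
\begin{equation}\label{Omega}
\Omega_\ep(x,y)=\frac1{2\pi^2}\int\chi(\lambda/\ep)\Phi(\lambda x,\lambda y)\lambda^2d\lambda=\ep^3\Omega_1(\ep x,\ep y),\qquad
\Omega_\Lambda=\sum_{\ep\in\Lambda}\Omega_\ep.
\end{equation}

\begin{proposition}\label{model}
{\rm(a)} The operators $\Omega_\Lambda$ are of weak type $(1,1)$, uniformly in $\Lambda$. If $q$ has degree at most one in $\xi$, so are $\Omega_\Lambda^*$.

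{\rm(b)} If $q$ does not vanish identically on $\Sp\times\Sp$, then
$$
\sup_\Lambda\iint_{1\le|x|,|y|\le2}|\Omega_\Lambda(x,y)|\,dxdy=\infty.
$$
\end{proposition}

\begin{proof}
Let $d=0$ if $\deg_\xi q\le1$, and $d=1$ otherwise. Write $r=|x|$ and $r'=|y|$. The derivatives of $R_1$ occurring in $\Phi$ are $O(r^{-d})$ for $r\lesssim1$, and $S_1$ is smooth. For $r,r'\gtrsim1$,
\begin{align*}
D^\alpha R_1(x)&=e^{ir}\Big(\frac{\hat x^\alpha}{8\pi r}+O(r^{-2})\Big),\\
(-D)^\alpha S_1(y)&=\sum_\pm e^{\pm ir'}\Big(\pm\frac{(\mp\hat y)^\alpha}{2ir'}+O(r'^{-2})\Big).
\end{align*}
All the $O$-bounds are stable under $r\partial_r$ and $r'\partial_{r'}$. Put $\check\chi(t)=\int\chi(\lambda)e^{i\lambda t}d\lambda$, and define $\check\chi_\Lambda$ similarly. Integration by parts in $\lambda$ gives $|\Omega_1|\lesssim(1+r^{-d})\<r-r'\>^{-4}$ everywhere. On $\Sigma=\{\frac12\le r/r'\le2\}$ it gives
$$
\Omega_1(x,y)=\frac{iq(\hat x,\hat y)}{32\pi^3r^2}\check\chi(r-r')+O\big(r^{-2}\<r\>^{-1}\<r-r'\>^{-1}\big);
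$$
for $r\le1$ this only says that $\Omega_1=O(r^{-2})$. We rescale and sum over $\ep$, using $\<\ep r\>^{-1}\le(\ep r)^{-1/2}$ on $\Sigma$. Uniformly in $\Lambda$,
\begin{equation}\label{Oasym}
\Omega_\Lambda(x,y)=
\begin{cases}
\dfrac{iq(\hat x,\hat y)}{32\pi^3r^2}\check\chi_\Lambda(r-r')+O\big(r^{-5/2}|r-r'|^{-1/2}\big)&\text{on }\Sigma,\\[2mm]
O\big(r^{-d}\max(r,r')^{d-3}\big)&\text{off }\Sigma.
\end{cases}
\end{equation}
The error on $\Sigma$ is bounded on $L^1$ and on $L^\infty$. The part off $\Sigma$ is $O(r^{-3})$, and also $O(r'^{-3})$ if $d=0$. Any kernel that is $O(|x|^{-3})$ is of weak type $(1,1)$.

In the main term, $q(\hat x,\hat y)$ is a finite sum of products of bounded functions and may be discarded. The $\chi_\Lambda$ satisfy uniform Mikhlin bounds. Hence $|\check\chi_\Lambda(t)|\lesssim|t|^{-1}$, and convolution with $\check\chi_\Lambda$ is uniformly of weak type $(1,1)$ on $\R$. Up to a kernel $O(r^{-3})$, we may thus replace $\Sigma$ by the union over $n\in\Z$ of the sets $\{2^n\le r<2^{n+1},\ 2^{n-1}\le r'\le2^{n+2}\}$. For $f\in L^1(\R^3)$, let $g_n$ be the restriction of $r'^2\int_{\Sp}f(r'\omega)d\omega$ to $[2^{n-1},2^{n+2}]$. Then for $t>0$,
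$$
\big|\{x:2^n\le r<2^{n+1},\ r^{-2}|\check\chi_\Lambda*g_n(r)|>t\}\big|\lesssim4^n\frac{\|g_n\|_{L^1}}{4^nt}.
$$
Summing over $n$ proves (a) for $\Omega_\Lambda$. On $\Sigma$, replacing $r^{-2}$ by $r'^{-2}$ changes the main term by $O(r'^{-3})$. So the same argument applies to $\Omega_\Lambda^*$ if $d=0$.

For (b), take $\Lambda=\{1,2,4,\dots,2^n\}$. One integration by parts shows that $\lim_n\check\chi_\Lambda(t)=i/t+O(1)$ for $t\ne0$. Now apply \eqref{Oasym} and Fatou's lemma.
\end{proof}

\section{Stationary formula and resolvent expansion at zero}\label{sec3}

\subsection{The stationary formula and positive energies}
Let $M(\lambda)=U+vR_\lambda v$, where $R_\lambda$ acts by convolution. Put
$$
Z_\ep=(I-W)\chi(|D|/\ep),\qquad Z_\Lambda=\sum_{\ep\in\Lambda}Z_\ep,\qquad\widetilde Z_\ep(x,y)=\ep^{-3}Z_\ep(x/\ep,y/\ep).
$$

\begin{lemma}\label{stat}
The operator $M(\lambda)$ is invertible on $L^2$ for all $\lambda>0$, and $H$ has no singular continuous spectrum. Moreover,
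\begin{equation}\label{Z}
\widetilde Z_\ep(x,y)=\frac1{2\pi^2\ep}\int\chi(\tau)\tau^2\Big(vR_\tau(x-\ep\,\cdot),\ M(\ep\tau)^{-1}vS_\tau(y-\ep\,\cdot)\Big)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
As $M(\lambda)-U$ is Hilbert--Schmidt, invertibility follows from injectivity. Let $M(\lambda)\phi=0$, $\rho=v\phi$ and $\psi=R_\lambda*\rho$. Then $\psi$ is bounded, $\phi=-Uv\psi$ and $\rho=-V\psi$. By \eqref{V1}, $\widehat\rho$ is bounded and Lipschitz. The equality $\im(\bar\phi,M(\lambda)\phi)=0$ says that $\widehat\rho=0$ on $|\xi|=\lambda$. Hence $\widehat\psi=\widehat\rho/(|\xi|^4-\lambda^4)=O(\<\xi\>^{-4})$. Thus $\psi\in H^2$ and $H\psi=\lambda^4\psi$, so $\psi=0$ and $\phi=0$.

Write $\mathcal R(z)=(\Delta^2-z)^{-1}$ for $\im z>0$. Its kernel stays bounded and converges pointwise to $R_\lambda$ as $z\to\lambda^4$. So $\mathcal M(z)=U+v\mathcal R(z)v$ and its inverse are norm continuous up to $(0,\infty)$. We use the symmetric resolvent identities
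$$
(H-z)^{-1}=\mathcal R-\mathcal Rv\mathcal M^{-1}v\mathcal R,\qquad(H-z)^{-1}V=\mathcal Rv\mathcal M^{-1}v.
$$
By the first, $(H-z)^{-1}$ is bounded from $L^1$ to $L^\infty$, locally uniformly up to $(0,\infty)$. This excludes singular continuous spectrum. For Schwartz $f$, Cook's formula with an Abel factor gives
$$
Z_\ep f=\lim_{t\downarrow0}\frac1{2\pi^2}\int\chi(\lambda/\ep)(H-\lambda^4-it)^{-1}V(S_\lambda*f)\,\lambda^2d\lambda.
$$
Insert the second identity, pass to the limit and rescale to obtain \eqref{Z}.
\end{proof}

\begin{proposition}\label{high}
For every $\ep_0>0$ we have $\sum_{\ep>\ep_0}\big(\|Z_\ep\|_{1\to1}+\|Z_\ep\|_{\infty\to\infty}\big)<\infty$.
\end{proposition}

\begin{proof}
By \eqref{Z}, $\widetilde Z_\ep=\ep^{-1}L[\sigma,\tau^2M(\ep\tau)^{-1},\sigma]$ with $\sigma(u)=v(u)\delta_{\ep u}$. By Lemma \ref{lemL}, it suffices to bound $M(\ep\tau)^{-1}-U$ in $\cK$ for dyadic $\ep>\ep_0$. Lemma \ref{lemA} gives $\|M(\ep\tau)-U\|_\cK\lesssim\ep^{-1}\|V\|_{L^1}$, so a Neumann series handles all large $\ep$.

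For each of the finitely many remaining $\ep$ we use Wiener's localization argument. For an interval $I$, let $\cA_0(I)$ be the algebra of restrictions to $I$ of Fourier transforms of $L^1$ functions. As in Lemma \ref{lemA}, $R_{\ep\tau}(x)$ and its $\tau$-derivative are bounded in $\cA_0([\frac14,4])$, uniformly in $x$. Fix $\tau_0\in[\frac12,2]$, and let $I$ shrink to its center $\tau_0$. For smooth $m$, dilation invariance gives $\|m-m(\tau_0)\|_{\cA_0(I)}=O(|I|)$. By dominated convergence,
$$
\|M(\ep\tau)-M(\ep\tau_0)\|_{L^2(\R^6;\cA_0(I))}\to0 .
$$
Since $M(\ep\tau_0)^{-1}-U$ is Hilbert--Schmidt, a Neumann series shows that $M(\ep\tau)^{-1}-U\in L^2(\R^6;\cA_0(I))$ for small $I$. The same then holds for $\partial_\tau M^{-1}=-M^{-1}(\partial_\tau M)M^{-1}$. A finite smooth partition of unity in $\tau$ gives $M(\ep\tau)^{-1}-U\in\cK$.
\end{proof}

\subsection{Solutions at zero energy}
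Let $Q$ be the orthogonal projection onto $\{v\}^\perp$, and let $G$ be the kernel
$$
G(x,y)=G_0(x-y)-G_0(x)-G_0(y),\qquad|G(x,y)|\lesssim\min(|x|,|y|).
$$
By \eqref{V1}, $vGv$ is Hilbert--Schmidt. So $T=Q(U+vGv)Q$ is a self-adjoint Fredholm operator on $QL^2$. For a function $\rho$ with $k$ finite moments, put
$$
\rho^{[k]}=\sum_{|\alpha|=k}\frac{(-1)^k}{\alpha!}\Big(\int x^\alpha\rho\,dx\Big)\partial^\alpha\delta .
$$

\begin{lemma}\label{zero}
{\rm(a)} The map $\psi\mapsto\phi=-Uv\psi$ is an isomorphism of $\cN$ onto $\ker T$. With $\rho=v\phi=-V\psi$, we have $\int\rho=0$ and $\psi=c+G_0*\rho$ for a constant $c$.

{\rm(b)} Let $k\in\{1,2,3\}$. Suppose that $\psi\in\cN$ is $O(|x|^{1-k})$ and that the moments of $\rho$ of degree less than $k$ vanish. Then
$$
\psi=c+G_0*\rho^{[k]}+o(|x|^{1-k}),\qquad|x|\to\infty.
$$
The function $G_0*\rho^{[k]}$ is homogeneous of degree $1-k$, and is zero only if $\rho^{[k]}=0$. If $c=0$ and $\rho^{[k]}=0$, then $\psi=O(|x|^{-k})$.
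\end{lemma}

\begin{proof}
We start with a bootstrap. For $0\le k\le3$ let
$$
E_k(x,y)=\min\big(|y|^{k+1}|x|^{-k},\,|y|^k|x|^{1-k}\big).
$$
Suppose that $\psi$ is locally bounded, is $O(|x|^{1-k})$, and satisfies
\begin{equation}\label{boot}
|\psi(x)|\lesssim|x|^{-k}+\int E_k(x,y)|V\psi|(y)\,dy,\qquad|x|\ge1.
\end{equation}
We claim that $\psi=O(|x|^{-k})$. The weight $w_t(x)=\min(|x|^k,t|x|^{k-1})$ satisfies $w_t(x)E_k(x,y)\le|y|w_t(y)$. Hence, for $r\ge1$, the finite quantity $m_t=\sup_{|x|>r}w_t|\psi|$ obeys
$$
m_t\le C_r+Cm_t\int_{|y|>r}|y||V|\,dy,
$$
with constants independent of $t$. Choose $r$ large, absorb the last term and let $t\to\infty$. This proves the claim.

(a) Let $\psi\in\cN$ and $\rho=-V\psi$. Then $G_0*\rho=G_0\int\rho+O(1)$. The function $\psi-G_0*\rho$ is biharmonic with at most linear growth, hence affine. Since $\psi$ is bounded, $\int\rho=0$ and the affine function is a constant $c$. It follows that $\phi\in QL^2$ and $(U+vGv)\phi\in\C v$, that is, $T\phi=0$. If $\phi=0$, then $\psi=c$ and $cV=0$, so $\psi=0$.

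Conversely let $T\phi=0$, say $(U+vGv)\phi=-c'v$. Put $\psi=c'+Gv\phi$. Then $\phi=-Uv\psi$ and $\psi=O(\<x\>)$, and \eqref{boot} holds with $k=0$. So $\psi$ is bounded. As $\int v\phi=0$, we get $\Delta^2\psi=v\phi=-V\psi$.

(b) We have
$$
\Big|G_0(x-y)-\sum_{|\alpha|\le k}\frac{(-y)^\alpha}{\alpha!}\partial^\alpha G_0(x)\Big|\lesssim E_k(x,y),
$$
by Taylor's formula if $|y|\le|x|/2$, and term by term otherwise. Therefore $|\psi-c-G_0*\rho^{[k]}|\lesssim\int E_k|\rho|\,dy$. Since $|y|^k\rho\in L^1$, the right side is $o(|x|^{1-k})$ by dominated convergence. The function $G_0*\rho^{[k]}$ is locally integrable, and applying $\Delta^2$ to it gives $\rho^{[k]}$. The last assertion follows from the bootstrap.
\end{proof}

Write $b=\int x\rho\,dx$ and, when $\psi=O(|x|^{-1})$, $A=\int xx^T\rho\,dx$. Lemma \ref{zero} has the following consequences for $\psi\in\cN$.
\begin{itemize}
\item $\psi=c+b\cdot\hat x/(8\pi)+o(1)$. So $\psi\in\cN_0$ if and only if $c=0$ and $b=0$, and then $\psi=O(|x|^{-1})$.
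\item $\psi\in L^2$ if and only if in addition $A=0$, and then $\psi=O(|x|^{-2})$. Also $\cN\cap L^2=\ker H$, because $|\xi|^4\widehat\psi$ is bounded and $H^2\subset L^\infty$.
\item For $\psi\in\ker H$, the conditions $\psi\in L^{4/3}$, $\rho^{[3]}=0$ and $\psi=O(|x|^{-3})$ are equivalent.
\end{itemize}

Let $X_1,X_2,X_{5/2}$ be the images of $\cN,\cN_0,\ker H$ under $\psi\mapsto\phi$. Denote the successive orthogonal complements in the chain
$$
L^2\supset QL^2\supset X_1\supset X_2\supset X_{5/2}\supset\{0\}
$$
by $Y_0=\C v,\ Y_{1/2},\ Y_1,\ Y_2,\ Y_{5/2}$, and the projection onto $Y_j$ by $Q_j$. These spaces are invariant under complex conjugation, and only $Y_{1/2}$ has infinite dimension. Put $Y=Y_0\oplus Y_1\oplus Y_2$ and $\Pi=Q_0+Q_1+Q_2$.

To $z=\phi_0+\phi_1+\phi_2\in Y$ we attach $s=\int v\phi_0$, the pair $(c,b)$ of $\phi_1$, and the matrix $A$ of $\phi_2$. These data determine $z$. Set
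$$
z^\flat=\sum_{j=0}^2(v\phi_j)^{[j]}=s\delta-b\cdot\nabla\delta+\tfrac12A:\nabla^2\delta ,
$$
where $A:A'=\sum A_{kl}A'_{kl}$. Define $e_\xi\in Y$ and an operator $N_0$ on $Y$ by
\begin{align}
(e_\xi,z)&=s+ib\cdot\xi-\tfrac12A\xi\cdot\xi=\widehat{z^\flat}(-\xi),\nonumber\\
(z',N_0z)&=(z'^\flat,K_1*z^\flat)-cs'-sc'\nonumber\\
&=a_0ss'-cs'-sc'+a_2(s\tr A'+s'\tr A-2b\cdot b')\label{N0}\\
&\qquad+a_4(2\tr A\tr A'+4A:A').\nonumber
\end{align}

\begin{lemma}\label{alg}
The operator $N_0$ is invertible on $Y$. Put $z_\xi=N_0^{-1}e_\xi$ and
\begin{equation}\label{q}
q(\xi,\xi')=(e_{-\xi},z_{\xi'}).
\end{equation}

{\rm(a)} If $q=0$ on $\Sp\times\Sp$, then {\rm(F)} holds. If {\rm(F)} holds, then $q\equiv0$ and $z_\xi$ is independent of $\xi$.

{\rm(b)} If $Q_2z_\omega=0$ for all $\omega\in\Sp$, then $Y_2=\{0\}$.
\end{lemma}

\begin{proof}
We have $\av\omega_k\omega_l=\delta_{kl}/3$ and $\av|A\omega\cdot\omega|^2=(|\tr A|^2+2A:\bar A)/15$. Hence \eqref{N0} gives
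$$
8\pi\im(\bar z,N_0z)=\av|(e_\omega,z)|^2 .
$$
The function $(e_\omega,z)$ vanishes on $\Sp$ exactly when $b=0$ and $A=2sI$. For such $z$, the identities $a_0+6a_2=1/(4\pi)$ and $a_2+20a_4=1/(24\pi)$ reduce \eqref{N0} to
\begin{equation}\label{null}
(z',N_0z)=\Big(\frac s{4\pi}-c\Big)s'-sc'+\frac s{24\pi}\tr A'.
\end{equation}
If $N_0z=0$, then \eqref{null} applies. Taking $z'=Q_2z$ gives $s=0$, and then $z'=v$ gives $c=0$. So $z=0$, and $N_0$ is invertible.

(a) Suppose that $q=0$ on $\Sp\times\Sp$. Then \eqref{null} applies to $z=z_\omega$ for each $\omega\in\Sp$, and its left side is $(e_\omega,z')$. The choices $z'=v$, $Q_1z$, $Q_2z$ give
$$
\frac s{4\pi}-c=1,\qquad sc=0,\qquad\frac{s^2}{4\pi}=-s.
$$
If $s\ne0$, these force both $s=4\pi$ and $s=-4\pi$. So $s=0$ and $c=-1$, and in particular $Y_1\ne\{0\}$. Now \eqref{null} reads $s'=(e_\omega,z')$ for all $z'\in Y$ and all $\omega$. Thus $b'=0$ and $A'=0$ for all $z'$. This means that $Y_2=\{0\}$ and that $Y_1$ is spanned by one vector with $c=1$, $b=0$, which is (F).

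Conversely, under (F) the space $Y$ has coordinates $(s,c)$. By \eqref{N0}, $z_\xi$ is the vector $(0,-1)$ for all $\xi$. Hence $q\equiv0$.

(b) Suppose that $Y_2$ contains a real vector $\phi'\ne0$, with matrix $A'$. Put $g(\omega)=A'\omega\cdot\omega$, $g_0=\av g=\frac13\tr A'$ and $z=\av(gz_\omega)$. By assumption $z$ has $A=0$. Pair $N_0z=\av(ge_\omega)$ with $v$, $\overline{Q_1z}$ and $\phi'$. Since $g$ is even, we get
$$
a_0s-c=g_0,\qquad-s\bar c=2a_2|b|^2,\qquad3a_2sg_0=-\tfrac12\av g^2<0 .
$$
As $g_0$ is real, the first two equations give $sg_0=\bar a_0|s|^2+2a_2|b|^2$, whose real part is nonnegative. By the third equation the real part of $sg_0$ is negative, a contradiction.
\end{proof}

From now on, $\Omega_\ep$ is the kernel \eqref{Omega} for the polynomial \eqref{q}. In the regular case $q=1/a_0$, so $\Omega_\ep$ does not depend on $V$.

\subsection{Resolvent asymptotic expansions near zero}
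For $0<\ep\le1$ define $\eta=\eta(\ep)>0$ by
$$
\eta^2=\begin{cases}
\displaystyle\ep^{-1}\int\min(\ep\<x\>,1)^2|V|\,dx&\text{if }\cN=\{0\},\\[2mm]
\displaystyle\int\<x\>\min(\ep\<x\>,1)|V|\,dx&\text{if }\cN\ne\{0\}.
\end{cases}
$$
The second expression dominates the first. Summed over dyadic $\ep\le1$, the two weights are $O(\<x\>)$ and $O(\<x\>\log(2+|x|))$ respectively. Under the hypotheses of either theorem, therefore,
\begin{equation}\label{eta}
\sum_{\ep\le1}\eta(\ep)^2<\infty,\qquad\ep\lesssim\eta^2,\qquad\|v\min(\ep|x|,1)\|_{L^2}\le\ep^{1/2}\eta.
\end{equation}

Let $\phi\in Y_j$ with $j\ne\frac12$, and let $\rho=v\phi$. We say that $\rho$ \emph{has order} $k$ if its moments of degree less than $k$ vanish and $|\rho|\lesssim\<x\>^{1-\max(k,1)}|V|$. By Lemma \ref{zero}, $\rho$ has order $\lceil j\rceil$, and hence every smaller order. Under (D) we have $Y_2=\{0\}$, and $\rho$ has order $4$ for $j=\frac52$.

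Write $f_\theta=\theta^{-3}f(\cdot/\theta)$ for dilates of densities. If $\rho$ has order $k\ge1$, Taylor's formula gives
\begin{equation}\label{Taylor}
\rho=\sum_{|\alpha|=k}\partial^\alpha\nu_\alpha,\qquad
\nu_\alpha=\frac{(-1)^kk}{\alpha!}\int_0^1(1-\theta)^{k-1}(x^\alpha\rho)_\theta\,d\theta\in L^1.
\end{equation}
This identity may be tested against any $C^k$ function with bounded derivatives of order $k$. For $k=0$ put $\nu_0=\rho$. In all cases
\begin{equation}\label{nu}
\rho^{[k]}=\sum_{|\alpha|=k}\Big(\int\nu_\alpha\Big)\partial^\alpha\delta,\qquad\int\min(\ep|x|,1)|\nu_\alpha|\,dx\lesssim\eta^2 .
\end{equation}
Indeed, the last integral is $O(\ep)$ for $k=0$, while $k\ge1$ occurs only if $\cN\ne\{0\}$. Since $\|\delta_w-\delta_0\|_{-1}\lesssim\min(|w|,1)$, it follows that
\begin{equation}\label{legs}
\|\ep^{-k}\rho_\ep\|_{-k}\lesssim1,\qquad\|\ep^{-k}\rho_\ep-\rho^{[k]}\|_{-k-1}\lesssim\eta^2 .
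\end{equation}
Only derivatives of order at least $k$ occur in these representations. So the first bound for $k=3$, and the second for $k=1$, also hold in $\|\cdot\|_*$.

Let $\lambda=\ep\tau$, and put
$$
B=\sum_j\lambda^{1/2-j}Q_j,\qquad N=BM(\lambda)B,\qquad\Gamma=N^{-1},
$$
so that
\begin{equation}\label{Minv}
M(\lambda)^{-1}=\sum_{j,j'}\lambda^{1-j-j'}Q_j\Gamma Q_{j'}.
\end{equation}

\begin{proposition}\label{exp}
There is $\ep_0\in(0,1]$ such that for $\ep\le\ep_0$, with errors measured in $\cK$,
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma=U+O(1),\qquad\Pi\Gamma\Pi=N_0^{-1}\Pi+O(\eta^2),\\
\Pi\Gamma(I-\Pi)=O(\eta),\qquad(I-\Pi)\Gamma\Pi=O(\eta).
\end{gathered}
\end{equation}
If {\rm(D)} holds, there are operators $C_1,C_2$, independent of $\ep$ and $\tau$, such that
\begin{equation}\label{GammaD}
\begin{gathered}
Q_{5/2}\Gamma\Pi=\lambda^{3/2}\big(C_1+O(\eta^2)\big),\qquad Q_{5/2}\Gamma Q_{1/2}=\lambda^{3/2}O(\eta),\\
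Q_{5/2}\Gamma Q_{5/2}=C_2+O(\eta^2).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The operator $N$ is symmetric for the bilinear pairing. For $\phi'\in X_1$ with $\rho'=v\phi'$, Lemma \ref{zero}(a) gives
\begin{equation}\label{Mphi}
M(\lambda)\phi'=v(K_\lambda*\rho'-c'),
\end{equation}
and $c'=0$ if $\phi'\in X_2$.

\emph{Step 1: the finite-dimensional blocks.}
Let $\rho,\rho'$ have orders $k\ge0$ and $k'\ge1$, with $k+k'\le5$. By \eqref{Taylor}, \eqref{kappa} and \eqref{nu},
\begin{align}
\lambda^{1-k-k'}(\rho,K_\lambda*\rho')&=(-1)^k\sum_{\alpha,\alpha'}\iint\lambda^{1-k-k'}(\partial^{\alpha+\alpha'}K_\lambda)(x-y)\,\nu_\alpha(x)\nu'_{\alpha'}(y)\,dxdy\nonumber\\
&=C(\rho,\rho')+O_\cA(\eta^2).\label{block}
\end{align}
The constant $C(\rho,\rho')$ is the same sum with the kernels $\kappa_{\alpha+\alpha'}(x-y)$. It equals $(\rho^{[k]},K_1*\rho'^{[k']})$ if $k+k'\le4$. For $\phi,\phi'\in Y_0$, Lemma \ref{lemA} gives directly $\lambda(\phi,M(\lambda)\phi')=a_0ss'+O_\cA(\ep)$. Together with \eqref{Mphi}, these formulas yield
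\begin{gather*}
\Pi N\Pi=N_0\Pi+O(\eta^2),\qquad\Pi NQ_{5/2}=O(\ep^{1/2}),\\
Q_{5/2}NQ_{5/2}=T'+O(\eta^2)
\end{gather*}
for a constant operator $T'$ on $Y_{5/2}$. We used $k'=3$ in the second relation and $(k,k')=(2,3)$ in the third.

To see that $T'$ is invertible, use the first line of \eqref{block} with $(k,k')=(2,3)$ and $\lambda=te^{i\pi/4}$. The kernels $\lambda^{-4}\partial^{\alpha+\alpha'}K_\lambda$ are again uniformly bounded and tend to $\kappa_{\alpha+\alpha'}$ as $t\downarrow0$. Since $G_0(x)=(2\pi)^{-3}\int(\cos(x\cdot\xi)-1)|\xi|^{-4}d\xi$ and $\int\rho=0$, we obtain for $0\ne\phi\in Y_{5/2}$
$$
(\bar\phi,T'\phi)=\lim_{t\downarrow0}\lambda^{-4}(\bar\rho,K_\lambda*\rho)
=\lim_{t\downarrow0}\frac1{(2\pi)^3}\int\frac{|\widehat\rho(\xi)|^2}{|\xi|^4(|\xi|^4+t^4)}\,d\xi>0.
$$

\emph{Step 2: the blocks containing $Q_{1/2}$.}
Let $\phi\in Y_j$ with $j\ne\frac12$, and let $\rho=v\phi$ have order $k\ge j$. Put $g=K_\lambda*\rho$ if $j\ge1$, and $g=R_\lambda*\rho$ if $j=0$. By \eqref{Taylor} and Lemma \ref{lemA},
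$$
\|g(x)-g(0)\|_\cA\lesssim\ep^{k-1}\min(\ep|x|,1).
$$
Since $Q_{1/2}v=0$ and $I-Q_{1/2}$ has finite rank, \eqref{Mphi} and \eqref{eta} imply
\begin{equation}\label{half}
\|Q_{1/2}N\phi\|_{L^2(\R^3;\cA)}\lesssim\ep^{k-j}\eta.
\end{equation}
For $j=0$ there is also the term $\lambda^{1/2}Q_{1/2}U\phi$, which is $O(\eta)$ as well.

In $Q_{1/2}NQ_{1/2}$ we may replace $R_\lambda(x-y)$ by
$$
R_\lambda(x-y)-R_\lambda(x)-R_\lambda(y)+R_\lambda(0).
$$
By Lemma \ref{lemA}, this is $O(\min(|x|,|y|))$ in $\cA$, uniformly in $\ep$. By \eqref{R}, it tends to $G(x,y)$ in $\cA$ for fixed $x,y$. Dominated convergence gives $Q_{1/2}NQ_{1/2}-TQ_{1/2}\to0$ in $\cK$.

\emph{Step 3: inversion.}
The operator $N_*=N_0\oplus T|_{Y_{1/2}}\oplus T'$ is invertible and commutes with $\Pi$. Both $N_*-U$ and $N_*^{-1}-U$ are Hilbert--Schmidt. By Steps 1 and 2, $E=N-N_*$ tends to zero in $\cK$, the operators $\Pi E$ and $E\Pi$ are $O(\eta)$, and $\Pi E\Pi=O(\eta^2)$. A Neumann series gives $\Gamma=U+O(1)$. The rest of \eqref{Gamma} follows from
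$$
\Gamma=N_*^{-1}-N_*^{-1}EN_*^{-1}+N_*^{-1}E\Gamma EN_*^{-1}.
$$

Under (D) we have $Y=Y_0\oplus Y_1$, so \eqref{block} and \eqref{half} can be used with order $4$ on $Y_{5/2}$. They give
$$
Q_{5/2}N\Pi=\lambda^{3/2}\big(C_0+O(\eta^2)\big),\qquad Q_{5/2}NQ_{1/2}=\lambda^{3/2}O(\eta),
$$
with a constant operator $C_0$. The equation $N\Gamma=I$ implies
$$
Q_{5/2}\Gamma=(Q_{5/2}NQ_{5/2})^{-1}\big(Q_{5/2}-Q_{5/2}N\Pi\Gamma-Q_{5/2}NQ_{1/2}\Gamma\big).
$$
The first factor is $T'^{-1}+O(\eta^2)$ on $Y_{5/2}$. Inserting \eqref{Gamma} and using $\ep^{3/2}\lesssim\eta^2$, we obtain \eqref{GammaD}.
\end{proof}

\section{The proof of the estimates in Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

\begin{proposition}\label{low}
Let $\ep\le\ep_0$.

{\rm(a)} We have $\|Z_\ep-\Omega_\ep\|_{1\to1}\lesssim\eta^2$.

{\rm(b)} Assume {\rm(D)}. There are finitely many $\theta_n\in L^\infty$ and polynomials $g_n$, independent of $\ep$, such that
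$$
\Big\|Z_\ep-\Omega_\ep-\sum_n\theta_n\otimes h_{n,\ep}\Big\|_{\infty\to\infty}\lesssim\eta^2,
$$
where
$$
h_{n,\ep}(y)=\frac1{(2\pi)^3}\int\chi(|\xi|/\ep)g_n(\hat\xi)e^{-iy\cdot\xi}d\xi.
$$
If {\rm(F)} also holds, then for each $n$ either $g_n$ is constant or $\theta_n\in\ker H$.
\end{proposition}

\begin{proof}
By scaling, we may compare $\widetilde Z_\ep$ with $\Omega_1$. For $j\ne\frac12$, choose a real orthonormal basis $\{\phi_{j,n}\}$ of $Y_j$, and put $\rho_{j,n}=v\phi_{j,n}$. Define
\begin{gather*}
\sigma_j(u)=\ep^{-j}\sum_n\phi_{j,n}(u)(\rho_{j,n})_\ep\quad(j\ne\tfrac12),\qquad
\sigma_{1/2}(u)=\ep^{-1/2}v(u)(\delta_{\ep u}-\delta_0),\\
\sigma_j^\flat(u)=\sum_n\phi_{j,n}(u)\rho_{j,n}^{[j]}\quad(j=0,1,2).
\end{gather*}
For bounded continuous $g$ we have $\ep^{-j}Q_j[vg(x-\ep\,\cdot)]=Q_j[(g*\sigma_j(\cdot))(x)]$. When $j=\frac12$ this uses $Q_{1/2}v=0$. Hence \eqref{Z} and \eqref{Minv} give
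\begin{equation}\label{sum}
\widetilde Z_\ep=\sum_{j,j'}L[\sigma_j,\tau^{3-j-j'}Q_j\Gamma Q_{j'},\sigma_{j'}].
\end{equation}
On the other hand, \eqref{q} and the homogeneity of $\rho^{[j]}$ give
\begin{equation}\label{sum0}
\Omega_1=\sum_{j,j'\in\{0,1,2\}}L[\sigma_j^\flat,\tau^{3-j-j'}Q_jN_0^{-1}Q_{j'},\sigma_{j'}^\flat].
\end{equation}
By \eqref{eta} and \eqref{legs},
\begin{equation}\label{sig}
\begin{gathered}
\|\sigma_j\|_{-j}\lesssim1,\qquad\|\sigma_j-\sigma_j^\flat\|_{-j-1}\lesssim\eta^2\qquad(j=0,1,2),\\
\|\sigma_{1/2}\|_{-1}\lesssim\eta,\qquad\|\sigma_{5/2}\|_{-3}\le\|\sigma_{5/2}\|_*\lesssim\ep^{1/2}\lesssim\eta.
\end{gathered}
\end{equation}

(a) Apply \eqref{L1} to each term of \eqref{sum}. If neither index is an integer, the two families $\sigma_j$, $\sigma_{j'}$ each contribute a factor $\eta$. If exactly one index is an integer, one family contributes $\eta$, and $Q_j\Gamma Q_{j'}$ contributes another by \eqref{Gamma}. If both are integers, replace $\Gamma$ by $N_0^{-1}$, then $\sigma_{j'}$ by $\sigma_{j'}^\flat$, and finally $\sigma_j$ by $\sigma_j^\flat$. Each replacement costs $O(\eta^2)$, and the result is \eqref{sum0}.

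(b) Now $Y_2=\{0\}$. Repeat the argument with \eqref{L2} in place of \eqref{L1}. By \eqref{sig} it applies to everything except the last replacement for $j=1$ and the terms with $j=\frac52$. For these we use \eqref{L3}. Up to $O(\eta^2)$ in $\|\cdot\|_{\infty\to\infty}$, it allows us to replace $R_\tau$ by $G_0$ in them. We shall also use the formula
\begin{equation}\label{sphere}
\tau^{-k}(S_\tau*\rho^{[k]})(y)=\av\big(e^{-i\tau\omega\cdot y}\,\widehat{\rho^{[k]}}(-\omega)\big).
\end{equation}

For $j=1$ and $\rho=\rho_{1,n}$, homogeneity gives
$$
G_0*(\ep^{-1}\rho_\ep-\rho^{[1]})(x)=\theta_n(x/\ep),\qquad\theta_n:=G_0*(\rho-\rho^{[1]}).
$$
This function is bounded by Lemma \ref{zero}. By \eqref{sphere}, the error of the last replacement, summed over $j'$, is therefore $\sum_n\theta_n(x/\ep)h_{n,1}(y)+O(\eta^2)$ with $g_n(\omega)=(\phi_{1,n},z_\omega)$. Under (F) this $g_n$ is constant, by Lemma \ref{alg}(a).

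For $j=\frac52$, put $\psi_n=G_0*\rho_{5/2,n}\in\ker H$. Then $G_0*(\rho_{5/2,n})_\ep=\ep\psi_n(\cdot/\ep)$. So the terms with $j=\frac52$ add up to $\sum_n\psi_n(x/\ep)\ell_n(y)+O(\eta^2)$, where
$$
\ell_n(y)=\frac1{2\pi^2}\sum_{j'}\int\chi(\tau)\tau^{2-j'}\lambda^{-3/2}\Big(\phi_{5/2,n},\ \Gamma Q_{j'}(S_\tau*\sigma_{j'}(\cdot))(y)\Big)d\tau.
$$
We estimate $\ell_n$ in $L^1$ by Lemma \ref{lemL} and \eqref{GammaD}. The term $j'=\frac12$ is $O(\eta^2)$. For $j'=0,1$, we replace $\lambda^{-3/2}Q_{5/2}\Gamma\Pi$ by $C_1$ and $\sigma_{j'}$ by $\sigma_{j'}^\flat$. For $j'=\frac52$, we replace $Q_{5/2}\Gamma Q_{5/2}$ by $C_2$ and, by \eqref{legs} with $k=4$,
$$
\tau^{-5/2}\lambda^{-3/2}\sigma_{5/2}(u)\quad\text{by}\quad\tau^{-4}\sum_{n'}\phi_{5/2,n'}(u)\rho_{5/2,n'}^{[4]}.
$$
Each replacement costs $O(\eta^2)$. By \eqref{sphere}, what remains has the form $h_{n,1}$ with a polynomial $g_n$ independent of $\ep$. Adding the bounded functions $\psi_n$ to the list of the $\theta_n$ completes the proof.
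\end{proof}

\begin{proof}[Proof of the estimates in Theorems \ref{thm1} and \ref{thm2}]
As $\Lambda$ increases to $2^\Z$, we have $Z_\Lambda\to I-W$ and $Z_\Lambda^*\to I-W^*$ strongly on $L^2$. By Fatou's lemma, it is enough to prove bounds that are uniform in $\Lambda$. By Proposition \ref{high} we may assume $\Lambda\subset(0,\ep_0]$.

By Proposition \ref{low}(a) and \eqref{eta}, $Z_\Lambda-\Omega_\Lambda$ is uniformly bounded on $L^1$. Proposition \ref{model}(a) now gives $W\in\B(L^1,L^{1,\infty})$. Under (F), Lemma \ref{alg}(a) gives $\Omega_\Lambda=0$, and so $W\in\B(L^1)$.

Assume (D), which holds trivially in the regular case. Put $h_{n,\Lambda}=\sum_{\ep\in\Lambda}h_{n,\ep}$. By Proposition \ref{low}(b),
\begin{equation}\label{adj}
Z_\Lambda^*f=\Omega_\Lambda^*f+\sum_n(\bar\theta_n,f)\,\overline{h_{n,\Lambda}}+O_{L^1}(\|f\|_{L^1}).
\end{equation}
Since $h_{n,\ep}=\ep^3h_{n,1}(\ep\,\cdot)$ and $h_{n,1}$ is a Schwartz function, $|h_{n,\Lambda}(y)|\lesssim|y|^{-3}$. Also $\deg_\xi q\le1$, because $Y_2=\{0\}$. Proposition \ref{model}(a) then gives $W^*\in\B(L^1,L^{1,\infty})$.

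Finally assume (F) and $\cN_0\subset L^1$. Then (D) holds, by the consequences of Lemma \ref{zero}. The orthogonal projection $P_0$ onto $\ker H\subset L^1\cap L^\infty$ is bounded on $L^1$, and $W^*=W^*(I-P_0)$. So it suffices to estimate \eqref{adj} for $f\perp\ker H$. For such $f$ the terms with $\theta_n\in\ker H$ vanish, and $\Omega_\Lambda=0$. In the remaining terms $g_n$ is constant. Since $\chi_\Lambda(|\xi|)$ is the difference of two dilates of one function in $C_0^\infty(\R^3)$, these $h_{n,\Lambda}$ are bounded in $L^1$. Hence $W^*\in\B(L^1)$, that is, $W\in\B(L^\infty)$.

The statements for $1<p<\infty$ follow by Marcinkiewicz interpolation with $L^2$ and by duality.
\end{proof}

\begin{remark}\label{example}
Following the constructions of resonances in \cite{MWY2,CMY1}, take a real $0\ne g\in C_0^\infty$ and put $V=-t\Delta^2g/(1+tg)$ with $t\ne0$ small. Then $1+tg\in\cN$. Suppose that $\psi$ is either an element of $\cN$ with $c=0$, or an eigenfunction with eigenvalue $\lambda^4>0$. In the first case $\psi=-G_0*(V\psi)$. In the second case $\widehat{V\psi}$ vanishes on $|\xi|=\lambda$, so $\psi=-(R_\lambda-a_0\lambda^{-1}S_\lambda)*(V\psi)$. Both kernels are $O(|x|)$, uniformly in $\lambda$. For small $t$ this forces $\psi=0$ on the support of $V$, and hence everywhere. Thus $H$ has no positive eigenvalue and $\cN=\C(1+tg)$. By Theorem \ref{thm2}, $W_\pm\in\B(L^p)$ for all $1\le p\le\infty$.
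\end{remark}

\section{The proof of the unboundedness in Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\begin{proposition}\label{necF}
If $W\in\B(L^1)$ or $W\in\B(L^\infty)$, then {\rm(F)} holds.
\end{proposition}

\begin{proof}
Let $W\in\B(L^p)$ with $p=1$ or $p=\infty$. The operators $\chi_\Lambda(|D|)$ are uniformly bounded on $L^p$. Hence the kernels $F_{\ep,\Lambda}(x,y)=\ep^{-3}Z_{\ep\Lambda}(x/\ep,y/\ep)$ satisfy
$$
\iint_{1\le|x|,|y|\le2}|F_{\ep,\Lambda}|\,dxdy\lesssim\|F_{\ep,\Lambda}\|_{p\to p}\lesssim1,
$$
uniformly in $\ep$ and $\Lambda$. For fixed $\Lambda$, Proposition \ref{low}(a) gives $\|F_{\ep,\Lambda}-\Omega_\Lambda\|_{1\to1}\to0$ as $\ep\to0$. So the same integral of $|\Omega_\Lambda|$ is bounded in $\Lambda$. By Proposition \ref{model}(b), $q=0$ on $\Sp\times\Sp$. Lemma \ref{alg}(a) then gives (F).
\end{proof}

Condition (F) fails when $\cN=\{0\}$. Together with duality, this completes the proof of Theorem \ref{thm1}. It also completes the proof of Theorem \ref{thm2}(iii). The two remaining implications need one more fact.

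\begin{lemma}\label{eig}
If $W,W^*\in\B(L^p)$ for some $1\le p<2$, then $\ker H\subset L^p$.
\end{lemma}

\begin{proof}
For $f\in H^2$ with $f(0)=0$, we have
$$
f(x)=\frac1{4\pi}\int\Big(\frac1{|y|}-\frac1{|x-y|}\Big)\Delta f(y)\,dy.
$$
The $L^2(dy)$ norm of this kernel is $C|x|^{1/2}$. By \eqref{V1}, $vf$ is the image of $\Delta f$ under a Hilbert--Schmidt operator. So $\|vf\|_{L^2}\le\|\Delta f\|_{L^2}$ on a subspace of $H^2$ of finite codimension, and the negative spectral subspace of $H$ has finite dimension. By Lemmas \ref{stat} and \ref{zero}, the projection $I-WW^*=I-P_{\rm ac}(H)$ therefore has finite rank. It maps the dense subspace $L^p\cap L^2$ onto its range. This range thus lies in $L^p$, and it contains $\ker H$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm2}{\rm(iv)} and {\rm(ii)}]
Let $W\in\B(L^\infty)$, so that $W^*\in\B(L^1)$. By Proposition \ref{necF}, (F) holds. Hence $W\in\B(L^1)$ and $\cN_0=\ker H$. Lemma \ref{eig} gives $\cN_0\subset L^1$, which proves (iv).

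Next let $W^*\in\B(L^1,L^{1,\infty})$. By (i) and interpolation, $W,W^*\in\B(L^{4/3})$. By Lemma \ref{eig}, every $\psi\in\ker H$ lies in $L^{4/3}$, and is therefore $O(|x|^{-3})$. It remains to prove that $\cN_0=\ker H$, that is, $Y_2=\{0\}$.

Since $W\in\B(L^4)$, the $\widetilde Z_\ep$ are uniformly bounded on $L^4$. By Proposition \ref{low}(a) and Fatou's lemma, $\Omega_1f\in L^4$ for every Schwartz function $f$. Let $A(\omega)$ be the matrix attached to $z_\omega$. From \eqref{Omega} and \eqref{q}, for $0<|x|\le1$,
$$
\Omega_1f(x)=\frac1{(2\pi)^3}\int\chi(|\xi|)\,(R_1*z_{\hat\xi}^\flat)(|\xi|x)\,\widehat f(\xi)\,d\xi=\frac12A_f:\nabla^2G_0(x)+O(1),
$$
where $A_f=(2\pi)^{-3}\int\chi(|\xi|)|\xi|^{-1}A(\hat\xi)\widehat f(\xi)d\xi$. If $A_f\ne0$, the leading term is a nonzero homogeneous function of degree $-1$, which is not in $L^4$ near the origin. Hence $A_f=0$ for all $f$, and $A(\omega)\equiv0$. Lemma \ref{alg}(b) gives $Y_2=\{0\}$.
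\end{proof}

\section{The proof of Theorem \ref{thm3}}

Let $V=\<x\>^{-\mu}$ with $3<\mu<4$.

\subsection{The spectral conditions}
By \cite{FSWY}, the operator $\Delta^2+V$ has no positive eigenvalue if $V\in C^1$ is bounded and $x\cdot\nabla V\le0$. This applies here.

Let $H\psi=0$ with $\<x\>^{-s}\psi\in L^2$ for some $s<2$. Then $\psi$ is smooth, and we may take it real. Let $\zeta$ be a standard cutoff, equal to one on $|x|\le r$ and supported in $|x|\le2r$. Put
$$
I_2=\|\zeta^2\Delta\psi\|_{L^2},\qquad I_1=r^{-1}\|\zeta\nabla\psi\|_{L^2},\qquad I_0=r^{-2}\|\psi\|_{L^2(|x|\le2r)}.
$$
Integration by parts gives $I_1^2\lesssim I_0I_2+I_0^2$. Testing the equation with $\zeta^4\psi$ gives $I_2^2+\int\zeta^4V\psi^2\lesssim I_2(I_1+I_0)$. By Young's inequality,
$$
\int\zeta^4V\psi^2\,dx\lesssim I_0^2\to0\qquad(r\to\infty).
$$
Since $V>0$, we get $\psi=0$. Thus zero is regular in both senses.

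\subsection{A scaling limit of the wave operator}
Let $\mathbf e=(1,0,0)$, $0<h<1$ and $r=h^{-3/(4-\mu)}$. Since $\mu<4$, we have $r\to\infty$ as $h\to0$. Define
$$
V_h(x)=(hr)^4V(r\mathbf e+hrx)=h\,w_h(hx),\qquad w_h(x)=(r^{-2}+|\mathbf e+x|^2)^{-\mu/2}.
$$
Let $W_+^h$ be the wave operator of $H_h=\Delta^2+V_h$. It is obtained from $W_+$ by conjugating with a translation and a dilation, so it has the same norm on every $L^p$. Put $\gamma(\xi)=4|\xi|^2\xi$ and, for $\xi_1>0$,
$$
\Theta(\xi)=\int_0^\infty|\mathbf e+t\gamma(\xi)|^{-\mu}dt=\frac1{4|\xi|^3}\int_0^\infty|\mathbf e+t\hat\xi|^{-\mu}dt .
$$
Let $\mathcal D$ be the space of functions $f$ with $\widehat f\in C_0^\infty(\{\xi_1>0\})$.

\begin{lemma}\label{eik}
For $f\in\mathcal D$, we have $W_+^hf\to e^{i\Theta(D)}f$ in $L^2$ as $h\to0$.
\end{lemma}

\begin{proof}
We use a phase correction of the type introduced by Dollard \cite{Do}. For $t\ge0$ put
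$$
\Theta_h(t,\xi)=\int_{ht}^\infty w_h(t'\gamma(\xi))\,dt',\qquad g(t)=e^{i\Theta_h(t,D)}f,\qquad u(t)=e^{-it\Delta^2}g(t).
$$
On $x_1\ge-\frac12$ we have $|\partial^\alpha w_h(x)|\lesssim\<x\>^{-\mu-|\alpha|}$, uniformly in $h$. So the functions $\widehat{g(t)}$ form a bounded set in $C_0^\infty(\{\xi_1>0\})$. Also $g(t)\to f$ as $t\to\infty$, and $g(0)\to e^{i\Theta(D)}f$ as $h\to0$. Differentiating $e^{itH_h}u(t)$, we find
\begin{equation}\label{cook}
\|W_+^hf-g(0)\|_{L^2}\le\int_0^\infty\big\|\big(V_h(x)-V_h(t\gamma(D))\big)u(t)\big\|_{L^2}dt.
\end{equation}
By nonstationary phase there is $c>0$ such that, for every $n$,
\begin{equation}\label{nsp}
|u(t,x)|\le C_n(1+t+|x|)^{-n}\qquad\text{if }x_1\le ct.
\end{equation}

Let $\widetilde w_h$ be the product of $w_h$ with a fixed smooth cutoff in $x_1$, equal to one for $x_1\ge-\frac14$ and to zero for $x_1\le-\frac12$. Put $\widetilde V_h=h\widetilde w_h(h\,\cdot)$. The difference $V_h-\widetilde V_h$ is supported in $x_1\le-1/(4h)$ and is bounded by a power of $1/h$. By \eqref{nsp}, replacing $V_h$ by $\widetilde V_h$ in \eqref{cook} costs $O(h)$. Denote the new integrand by $I(t)$.

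Taylor's formula for $|\xi-k|^4$ gives, for $|k|\le1$,
$$
\big\|\big(e^{ik\cdot x}-e^{itk\cdot\gamma(D)}\big)u(t)\big\|_{L^2}\lesssim|k|+t|k|^2 ,
$$
and this bound is trivial for $|k|>1$. Since $\mu>3$, all derivatives of $\widetilde w_h$ are bounded in $L^1$. So the Fourier transform of $\widetilde w_h$ decays rapidly, uniformly in $h$. Fourier inversion now yields $I(t)\lesssim h^2+th^3$.

For $t\ge1/h$, we estimate the two terms of $I(t)$ separately. By \eqref{nsp} and the decay of $\widetilde w_h$, we get $I(t)\lesssim h(ht)^{-\mu}$. Splitting the integral at $t=h^{-5/4}$, we conclude that the right side of \eqref{cook} is $O(h^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $W_+\in\B(L^p)$ with $p\ne2$. By Lemma \ref{eik} and Fatou's lemma, $\|e^{i\Theta(D)}f\|_{L^p}\le C\|f\|_{L^p}$ on $\mathcal D$. The space $\mathcal D$ is dilation invariant and $\Theta$ is homogeneous of degree $-3$. Hence
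\begin{equation}\label{mult}
\|e^{it\Theta(D)}f\|_{L^p}\le C\|f\|_{L^p},\qquad t>0,\ f\in\mathcal D.
\end{equation}
Fix $0\ne f\in\mathcal D$. The second radial derivative of $x\cdot\xi\pm t\Theta(\xi)$ is $\pm12t|\xi|^{-2}\Theta(\xi)$, and $\Theta>0$. Van der Corput's lemma along each ray gives $\|e^{\pm it\Theta(D)}f\|_{L^\infty}\lesssim t^{-1/2}$, while the $L^2$ norm is constant.

By H\"older's inequality, as $t\to\infty$ the norm $\|e^{\pm it\Theta(D)}f\|_{L^p}$ tends to infinity if $p<2$ and to zero if $p>2$. In the first case this contradicts \eqref{mult}. In the second it contradicts \eqref{mult} applied to $e^{-it\Theta(D)}f\in\mathcal D$. So $W_\pm\notin\B(L^p)$ for all $p\ne2$.

Finally, a weak $(1,1)$ estimate for $W_\pm$ or $W_\pm^*$ would give such an $L^p$-bound by interpolation and duality. Hence neither estimate holds.
\end{proof}

\begin{remark}
For unboundedness on $L^p$, $p\ne2$, in the related setting of modified wave operators, see Hoshiya and Taira \cite{HT}. The potentials in Theorem \ref{thm3} are integrable, and the wave operators are the unmodified ones.
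\end{remark}

\end{document}
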